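# Sharp local form-subordination: exact conditions for a Riesz basis of root vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Siegl proved that a form perturbation of a self-adjoint operator has a Riesz basis of root vectors if its matrix has a product majorant $\omega_j\omega_k$ that is asymptotically negligible compared with the spectral gaps. We remove both the product structure and the negligibility. It suffices that two explicit asymptotic norms are less than 1, and both constants are optimal. We deduce the exact threshold for product majorants, a necessary and sufficient condition for general symmetric majorants, and a Dini criterion on the critical line $2\alpha+\gamma=1$. For $-d^2/dx^2+|x|^\beta+V$ with $\beta\ge2$ and $V\in H^{-s}(\mathbb R)$, we double the known range of $s$ and include the endpoint.

## 1. Results

### Setting

Let $A=\sum_{n\ge1}\mu_nE_n$ be self-adjoint in a separable Hilbert space $\mathcal H$, with $0<\mu_1<\mu_2<\dots\to\infty$. The eigenprojections $E_n$ may have any rank. Put
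$$g_n=\min_{j\ne n}|\mu_j-\mu_n|,\qquad d_{jk}=|\mu_j-\mu_k|\ \ (j\ne k),\qquad d_{kk}=g_k .$$
Then $d_{jk}\ge\max(g_j,g_k)$, and $d$ satisfies the triangle inequality.

Let $a$ be the form of $A$, and let $b$ be a bounded sesquilinear form on $\mathcal Q=\operatorname{Dom}A^{1/2}$. Its blocks $b_{kj}:E_j\mathcal H\to E_k\mathcal H$ are defined by $\langle b_{kj}f,h\rangle=b(f,h)$. If $b$ has relative bound less than 1, then $a+b$ defines an m-sectorial operator $T$ [9, Ch. VI]. We write $R(z)=(z-T)^{-1}$. Norms of scalar matrices are operator norms on $\ell^2$.

### Previous results

The main theorem of Mityagin and Siegl [1] gives a Riesz basis of root vectors of $T$ when $A$ has compact resolvent and eventually simple eigenvalues, and
$$\mu_{k+1}-\mu_k\ge\kappa k^{\gamma-1},\qquad \|b_{kj}\|\le M(jk)^{-\alpha},\qquad \gamma>0,\quad 2\alpha+\gamma>1 .$$
They later removed the power laws [2] and allowed arbitrary multiplicities [3]. The strongest version I know, in [3], proves the Riesz property of the spectral projections under the conditions
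$$\|b_{kj}\|\le\omega_j\omega_k,\qquad \sum_j\frac{\omega_j^2}{\mu_j}<\infty,\qquad \lim_{n\to\infty}\sum_j\frac{\omega_j^2}{d_{jn}}=0. \tag{MS}$$

There are also results under hypotheses of other kinds, which I do not claim to subsume. They concern operator subordination [5, 6, 7], Dirac operators [4], and Hilbert–Schmidt conditions on the first two perturbation terms [8].

### New results

For $z\notin\sigma(A)$ put $\|f\|_z=\||z-A|^{1/2}f\|$ and
$$\theta(z)=\sup_{f,h\ne0}\frac{|b(f,h)|}{\|f\|_z\|h\|_z},\qquad \Theta(b)=\limsup_{n\to\infty}\ \inf_{\mu_n<x<\mu_{n+1}}\theta(x).$$
Let $W=W(b)$ be the matrix with entries $\|b_{kj}\|/|\mu_k-\mu_j|$ for $k\ne j$ and zero diagonal. Let $W^{[L]}$ be $W$ with the entries $j,k\le L$ replaced by zeros, and put
$$\rho(b)=\lim_{L\to\infty}\|W^{[L]}\|\in[0,\infty].$$

**Theorem 1.** *Suppose that $\Theta(b)<1$ and $\rho(b)<1$. Then, for some $N$, $\sigma(T)$ is covered by disjoint open discs $D_N\supset\{\mu_1,\dots,\mu_N\}$ and $D_n\ni\mu_n$, $n>N$. The corresponding Riesz projections $P_n$ of $T$ have the same ranks as those of $A$. For every $f\in\mathcal H$,*
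$$f=\sum_{n\ge N}P_nf\ \text{ unconditionally},\qquad C^{-1}\|f\|^2\le\sum_{n\ge N}\|P_nf\|^2\le C\|f\|^2 .$$
*In particular, if $A$ has compact resolvent and eventually simple eigenvalues, then $T$ has a Riesz basis of root vectors. If $\Theta(b)=0$, then $\sigma(T)\cap D_n$ lies within distance $o(g_n)$ of $\mu_n$.*

Neither "$<1$" can be replaced by "$\le1$" (Section 5).

**Theorem 2 (product majorants).** *Let $\omega_j\ge0$ and $\sum\omega_j^2/\mu_j<\infty$. Put*
$$\Phi(x)=\sum_j\frac{\omega_j^2}{|x-\mu_j|},\qquad \Phi_*=\limsup_{n\to\infty}\ \inf_{\mu_n<x<\mu_{n+1}}\Phi(x).$$

*(a) If $\|b_{kj}\|\le\omega_j\omega_k$, then $\Theta(b)\le\Phi_*$ and $\rho(b)\le\Phi_*$. So Theorem 1 applies if $\Phi_*<1$.*

*(b) If the eigenvalues of $A$ are simple, all $\omega_j>0$, and $\Phi_*>1$, then for some $b$ with $|b_{kj}|\le\omega_j\omega_k$ there is no Riesz basis of root vectors.*

Since $\Phi(\mu_n+g_n/2)\le2\sum_j\omega_j^2/d_{jn}$, condition (MS) forces $\Phi_*=0$. Thus Theorem 2 contains the abstract Riesz basis theorems of [1, 2, 3] and raises the threshold from 0 to its true value 1.

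For the next two results, let the eigenvalues of $A$ be simple, with orthonormal eigenvectors $\psi_n$. Call $b$ *regular* if $T$ has a Riesz basis of root vectors and its eigenvalues, counted with multiplicity, can be numbered so that $\lambda_n=\mu_n+o(g_n)$. Write $b=o(w)$ if $|b_{kj}|\le\varepsilon_{j+k}w_{kj}$ with $\varepsilon_m\to0$.

**Theorem 3 (general majorants).** *Let $w_{jk}=w_{kj}\ge0$, and let $(w_{jk}/\sqrt{\mu_j\mu_k})$ be bounded, so that every $b=o(w)$ has relative bound 0. Then every $b=o(w)$ is regular if and only if*
$$\sup_n\Big\|\Big(\frac{w_{jk}}{\sqrt{d_{jn}d_{kn}}}\Big)_{j,k}\Big\|<\infty\qquad\text{and}\qquad\|W(w)\|<\infty. \tag{1}$$

The theorem of [1] fails when $2\alpha+\gamma=1$, as shown there. The next result identifies the off-diagonal decay that restores it.

**Corollary 4 (the critical line).** *Let $\gamma>0$ and $w_{jk}=(jk)^{(\gamma-1)/2}\delta(|j-k|)$, with $\delta\ge0$ nonincreasing.*

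*(a) If $\mu_{k+1}-\mu_k\ge\kappa k^{\gamma-1}$ and $\sum_{m\ge1}\delta(m)/m<\infty$, then every $b=o(w)$ is regular.*

*(b) If $\mu_k=k^\gamma$ and the series diverges, then for some $b=o(w)$ of relative bound 0 there is no Riesz basis of root vectors.*

**Theorem 5.** *Let $A=-d^2/dx^2+Q$ in $L^2(\mathbb R)$, where $Q=|x|^\beta$ with $\beta\ge2$, or more generally $Q$ satisfies Assumption Q of [1] with $\beta\ge2$. For every complex $V\in H^{-(\beta-1)/\beta}(\mathbb R)$, the form $b(f,h)=(V,f\bar h)$ is regular.*

The range in [1] is $V\in H^{-s}$ with $s<(\beta-1)/(2\beta)$, or $s<1/2$ for compactly supported $V$. For the harmonic oscillator, [3] still lists $s<1/4$ as the known range without a support condition. Theorem 5 gives $s\le1/2$.

### Method and credit

The new step is Proposition 8. It bounds a maximal function of approximate eigenvectors by roughly $\rho(b)$ times itself, plus a singular integral. No hypothesis on higher-order perturbation terms is needed.

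The resolvent factorization and the Schur test are used as in [1]. The discrete Hilbert transform appears in this subject in [5]. Lemma 7 is a maximal variant of the weighted Hilbert inequality of Montgomery and Vaughan [11]. The splitting in Proposition 8 is modelled on paraproducts, and Lemma 9 adapts Lyapunov's inertia argument. Completeness is proved with expanding contours, as in [3, 7].

## 2. Proof of Theorem 1

### 2.1. Preliminaries

As a map $\mathcal Q\to\mathcal Q^*$, we have $z-T=|z-A|^{1/2}(U-B)|z-A|^{1/2}$ with $U$ unitary and $\|B\|=\theta(z)$. So $\theta(z)<1$ implies $z\notin\sigma(T)$ and
$$\|R(z)f\|_z\le(1-\theta(z))^{-1}\||z-A|^{-1/2}f\|. \tag{2}$$

Let $0\le\tau\le1$. If $K|z-\mu_j|\ge\tau|x-\mu_j|+(1-\tau)|x'-\mu_j|$ for all $j$, then
$$\theta(z)\le K\max(\theta(x),\theta(x')). \tag{3}$$
To see this, take the convex combination of $2|b(f,h)|\le\theta(x)(\|f\|_x^2+\|h\|_x^2)$ and the same inequality at $x'$. Then normalize $\|f\|_z=\|h\|_z=1$.

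Let $\vartheta_n(b)$ be the norm of $b$ with respect to $(\sum_jd_{jn}\|E_jf\|^2)^{1/2}$. It is finite for each $n$. For $x$ in the shorter gap adjacent to $\mu_n$ we have $|x-\mu_j|\le2d_{jn}$. Also $|\mu_n+g_n/2-\mu_j|\ge d_{jn}/2$. Hence
$$\tfrac12\Theta(b)\le\limsup_n\vartheta_n(b)\le2\Theta(b). \tag{4}$$

For the rest of this section assume $\Theta(b)<1$. Then $\sup_k\vartheta_k(b)<\infty$, and duality gives
$$\sum_j\frac{\|b_{kj}^*h\|^2}{d_{jk}}\le Cg_k\|h\|^2\qquad(h\in E_k\mathcal H,\ k\ge1). \tag{5}$$

**Lemma 6.** *There are $q,\eta\in(0,1)$, an integer $N$, and points $x_n\in(\mu_n,\mu_{n+1})$ for $n\ge N$ and $x_{n-1}\le x_n^-<\mu_n<x_n^+\le x_n$ for $n>N$, with the following properties. Let $D_N=\{|z|<x_N\}$, and for $n>N$ let $D_n$ be the open disc with diameter $(x_n^-,x_n^+)$. Then $\theta(z)\le q$ outside these discs, and*
$$\eta\, d_{kn}\le|z-\mu_k|\le(1+\eta^{-1})d_{kn}\qquad(z\in\partial D_n,\ n>N,\ k\ge1). \tag{6}$$
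*For $k\neq n$, the lower bound also holds in $D_n$.*

*Proof.* Choose $q_0\in(0,1)$, $N$, and $y_n\in(\mu_n,\mu_{n+1})$ with $\theta(y_n)\le q_0$ for $n\ge N$. Choose $\eta\in(0,1/2)$ with $q:=q_0(1+2\eta)/(1-2\eta)<1$. Set
$$x_n=(1-2\eta)y_n+\eta\mu_n+\eta\mu_{n+1},$$
$$x_n^-=\max(x_{n-1},\mu_n-g_n/\eta),\qquad x_n^+=\min(x_n,\mu_n+g_n/\eta).$$
Each $|x-\mu_j|$ is affine on a gap, so $\theta(x_n)\le q_0/(1-2\eta)$. Moreover, $\eta g_n\le|x_n^\pm-\mu_n|\le g_n/\eta$, and $|x-\mu_k|\ge\eta d_{kn}$ on $[x_{n-1},x_n]$ for $k\ne n$. This gives the distance bounds.

Suppose $x_n^+<x_n$. Then $g_n=\mu_n-\mu_{n-1}$. Write $x_n^+=\tau x_{n-1}+(1-\tau)x_n$. The quantity $\tau|x_{n-1}-\mu_j|+(1-\tau)|x_n-\mu_j|$ equals $|x_n^+-\mu_j|$ for $j\ne n$. For $j=n$ it exceeds $x_n^+-\mu_n=g_n/\eta$ by at most $2g_n$. So (3) with $K=1+2\eta$ gives $\theta(x_n^+)\le q$. The same argument gives $\theta(x_n^-)\le q$.

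By (3), $\theta(z)\le q$ whenever $\operatorname{Re}z$ lies in $[x_N,x_{N+1}^-]$ or in some $[x_n^+,x_{n+1}^-]$. If $z\notin D_n$ and $\operatorname{Re}z=\tau x_n^-+(1-\tau)x_n^+$ with $0\le\tau\le1$, then for real $\mu$
$$|z-\mu|^2\ge\tau(x_n^--\mu)^2+(1-\tau)(x_n^+-\mu)^2,$$
so (3) applies with $K=1$. Finally, if $\operatorname{Re}z\le x_N\le|z|$, then $|z-\mu|\ge|x_N-\mu|$ for all $\mu>0$. ∎

Thus the discs cover $\sigma(T)$. The same discs work for $tb$, $0\le t\le1$. The Riesz projections are norm continuous in $t$, so their ranks are constant.

If $z\in D_n$, $n>N$, and $|z-\mu_n|\ge\varepsilon g_n$, then $\theta(z)\le C_\varepsilon\vartheta_n(b)$. By (4), this proves the last assertion of Theorem 1.

### 2.2. Two scalar matrices

Let $z_n\in\partial D_n$ for $n>N$, and let $r_k>0$ for $k\ge1$. Put
$$\chi(t)=(1-|t|)_+,\qquad\chi_{kn}=\chi\Big(\frac{\mu_n-\mu_k}{r_k}\Big),\qquad H_{kn}=\frac{\chi_{kn}}{z_n-\mu_k}.$$

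**Lemma 7.** *The matrices*
$$\big(\sqrt{g_kg_n}\,H_{kn}\big)_{k\ge1,\,n>N}\qquad\text{and}\qquad\Big(\frac{\sqrt{g_kg_n}}{d_{jk}+d_{jn}}\Big)_{k,n}$$
*are bounded, uniformly in $j$, $(z_n)$ and $(r_k)$.*

*Proof.* We use the $L^2$ boundedness of three classical operators [10]: the operator with kernel $1/(|x|+|y|)$, the Hardy–Littlewood maximal operator, and the maximal truncated Hilbert transform.

The intervals $I_n=\{|x-\mu_n|<g_n/4\}$ are disjoint. Compress an $L^2$-bounded kernel $\mathcal K$ to the span of their indicator functions. This shows that the matrix with entries $\sqrt{g_kg_n}\cdot(\text{mean of }\mathcal K\text{ on }I_k\times I_n)$ is bounded. We apply this three times.

First, $1/(|x-\mu_j|+|y-\mu_j|)\ge c/(d_{jk}+d_{jn})$ on $I_k\times I_n$. This bounds the second matrix.

Second, consider the kernel equal to $g_k/(g_k^2+|x-y|^2)$ for $x\in I_k$. Its operator is dominated by the maximal operator, and the kernel is at least $cg_k/d_{kn}^2$ on $I_k\times I_n$. Adding the transpose, we see that
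$$\big(\sqrt{g_kg_n}\,(g_k+g_n)/d_{kn}^2\big)_{k,n}\ \text{ is bounded.} \tag{7}$$

Third, for $x\in I_k$ let
$$\mathcal K(x,y)=\mathbf 1_{|x-y|>g_k/2}\,\frac{\chi((y-x)/r_k)}{y-x}.$$
Since $\chi(t/r)=r^{-1}\int_0^r\mathbf 1_{|t|<u}\,du$, this operator is dominated by twice the maximal Hilbert transform. We claim that
$$|\mathcal K(x,y)-H_{kn}|\le C(g_k+g_n)/d_{kn}^2\qquad\text{on }I_k\times I_n.$$
For $k=n$ the kernel vanishes, and the claim follows from (6). For $k\ne n$, the difference between $y-x$ and $\mu_n-\mu_k$ is less than $(g_k+g_n)/4\le d_{kn}/2$, so the indicator equals 1. The claim then follows from (6) and $|(\chi(t/r)/t)'|\le t^{-2}$. Together with (7), it bounds the first matrix. ∎

### 2.3. The main estimate

**Proposition 8.** *Assume also that $\rho(b)<1$. Let $f=\sum_{n>N}f_n$ be a finite sum with $f_n\in E_n\mathcal H$. Let $z_n\in\partial D_n$ and $u_n=(z_n-\mu_n)R(z_n)f_n$. Then*
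$$\Big\|\sum_nu_n\Big\|\le C\|f\|,$$
*with $C$ independent of $f$ and $(z_n)$.*

*Proof.* Put $u_{jn}=E_ju_n$. By (2) and (6),
$$\sum_jd_{jn}\|u_{jn}\|^2\le Cg_n\|f_n\|^2. \tag{8}$$
The equation $(z_n-T)u_n=(z_n-\mu_n)f_n$ reads
$$u_{kn}=E_kf_n+\frac1{z_n-\mu_k}\sum_jb_{kj}u_{jn}. \tag{9}$$
Define the maximal function
$$M_k=\sup_{r>0}\Big\|\sum_n\chi\Big(\frac{\mu_n-\mu_k}r\Big)u_{kn}\Big\|.$$
Only finitely many $n$ occur, so $M\in\ell^2$. Letting $r\to\infty$ shows that $\|\sum u_n\|\le\|M\|_{\ell^2}$.

Fix $L$ and $\nu$ with $\|W^{[L]}\|<\nu<1$. Choose $r_k$ so that $Y_k=\sum_n\chi_{kn}u_{kn}$ satisfies $\|Y_k\|\ge\nu M_k$. Split $H_{kn}=\pi^j_{kn}+e^j_{kn}$, where
$$\pi^j_{kn}=\frac{\chi_{kj}}{\mu_j-\mu_k}\,\chi\Big(\frac{\mu_n-\mu_j}{d_{jk}}\Big)\quad(j\ne k),\qquad\pi^k_{kn}=0.$$
By (9), $Y_k=E_kf+Y_k'+Y_k''$, where
$$Y_k'=\sum_{j,n}\pi^j_{kn}b_{kj}u_{jn},\qquad Y_k''=\sum_{j,n}e^j_{kn}b_{kj}u_{jn}.$$
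These series converge by (5) and (8).

*The term $Y'$.* For fixed $j$, the sum over $n$ has norm at most $W_{kj}M_j$, by the definition of $M_j$. If $j,k\le L$, only indices $n$ with $\mu_n\le2\mu_L$ contribute, and (8) bounds these finitely many terms by $C\|f\|$. Therefore
$$\|Y'\|\le\|W^{[L]}\|\,\|M\|_{\ell^2}+C\|f\|. \tag{10}$$

*The term $Y''$.* Write $s=d_{jk}$ and $t=d_{jn}$. We claim that
$$\Big|\sqrt{s/t}\;e^j_{kn}-H_{kn}\Big|\le\frac C{s+t}. \tag{11}$$
Note that $|H_{kn}|\le C/d_{kn}$ and $d_{kn}\ge|s-t|$.

Suppose $t\ge s/2$. Then $|\sqrt{s/t}-1|\le|s-t|/t$, so $|(\sqrt{s/t}-1)H_{kn}|\le C/t$. Also, $\pi^j_{kn}$ vanishes unless $t\le s$, and in that case $\sqrt{s/t}\,|\pi^j_{kn}|\le\sqrt2/s$. This gives (11).

Suppose $t<s/2$. Then $j\ne k$, $|\mu_n-\mu_k|\ge s/2$ and $|H_{kn}|\le C/s$. We have
$$\Big|\frac1{z_n-\mu_k}-\frac1{\mu_j-\mu_k}\Big|\le\frac{Ct}{s^2},\qquad|\chi_{kn}-\chi_{kj}|\le\frac{2t}s,\qquad 1-\chi\Big(\frac{\mu_n-\mu_j}s\Big)\le\frac ts.$$
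The first bound follows from (6). The second holds because both cutoffs vanish unless $r_k>s/2$. Thus $|e^j_{kn}|\le Ct/s^2$, and (11) follows again.

By (11) and Lemma 7, the matrices
$$S^j_{kn}=\sqrt{g_kg_n}\,\sqrt{d_{jk}/d_{jn}}\;e^j_{kn}$$
are bounded uniformly in $j$. A scalar matrix has the same norm on Hilbert-space-valued $\ell^2$. For a finite sum $h=\sum h_k$ with $h_k\in E_k\mathcal H$, Cauchy–Schwarz in $j$ therefore gives
$$\begin{aligned}\Big|\sum_k\langle Y_k'',h_k\rangle\Big|&=\Big|\sum_j\sum_{k,n}S^j_{kn}\Big\langle\sqrt{\frac{d_{jn}}{g_n}}\,u_{jn},\frac{b_{kj}^*h_k}{\sqrt{d_{jk}g_k}}\Big\rangle\Big|\\&\le C\Big(\sum_{j,n}\frac{d_{jn}}{g_n}\|u_{jn}\|^2\Big)^{1/2}\Big(\sum_{j,k}\frac{\|b_{kj}^*h_k\|^2}{d_{jk}g_k}\Big)^{1/2}.\end{aligned}$$
By (8) and (5), this is at most $C\|f\|\|h\|$. Hence $\|Y''\|\le C\|f\|$.

Combining this with (10), we get
$$\nu\|M\|_{\ell^2}\le\|W^{[L]}\|\,\|M\|_{\ell^2}+C\|f\|.$$
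Since $\|W^{[L]}\|<\nu$, the proposition follows. ∎

### 2.4. Conclusion

**Lemma 9.** *Assuming only $\Theta(b)<1$, we have $\|u\|\le C\|E_nu\|$ for all $n>N$ and $u\in\operatorname{Ran}P_n$.*

*Proof.* Write $E_{<n}=\sum_{j<n}E_j$, and similarly for the other inequalities. Let $x=x_n^-$ and $J=E_{\ge n}-q^{-1}E_{<n}$. For $v\in\operatorname{Dom}T$,
$$\operatorname{Re}\langle(T-x)v,Jv\rangle\ge\|v\|_x^2-q\|v\|_x\|Jv\|_x\ge0.$$
On $\operatorname{Ran}P_n$, the operator $T$ is bounded and has spectrum in $D_n$. So $v(t)=e^{-t(T-x)}u$ tends to 0 as $t\to\infty$, while $\langle Jv(t),v(t)\rangle$ is nonincreasing. Hence $\langle Ju,u\rangle\ge0$, that is,
$$\|E_{<n}u\|^2\le q\|E_{\ge n}u\|^2.$$
The same argument with $x_n^+-T$ and $J=E_{\le n}-q^{-1}E_{>n}$ gives $\|E_{>n}u\|^2\le q\|E_{\le n}u\|^2$. Adding the two inequalities gives $(1-q)\|u-E_nu\|^2\le2q\|E_nu\|^2$. ∎

Parametrize $\partial D_n$ as $z_n(\varphi)=c_n+\varrho_ne^{i\varphi}$. Then
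$$P_n=\frac1{2\pi}\int_0^{2\pi}\varrho_ne^{i\varphi}R(z_n(\varphi))\,d\varphi,\qquad \frac{\varrho_n}{|z_n(\varphi)-\mu_n|}\le\eta^{-2}.$$
Applying Proposition 8 for each $\varphi$ gives $\|\sum_{n>N}P_nE_nf\|\le C\|f\|$ whenever $f$ is a finite sum of eigenvectors of $A$.

The adjoint form has the same $\theta(z)$ and the same $\rho$, and the discs are symmetric about $\mathbb R$. So the same bound holds for $\sum P_n^*E_n$. By duality, $\sum_{n>N}\|E_nP_nf\|^2\le C\|f\|^2$ for all $f$. Lemma 9, and the same reasoning for $T^*$, now give
$$\sum_{n\ge N}\|P_nf\|^2\le C\|f\|^2,\qquad\sum_{n\ge N}\|P_n^*h\|^2\le C\|h\|^2.$$
Since $\langle P_nf,h\rangle=\langle P_nf,P_n^*h\rangle$, we obtain $\|\sum_{n\in S}P_nf\|^2\le C\sum_{n\in S}\|P_nf\|^2$ for every finite set $S$. Thus $\sum P_n$ converges strongly and unconditionally to a bounded operator. It remains to show that this operator is $I$.

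The circle $z=x_ne^{i\varphi}$ misses all the open discs, and
$$P_N+\dots+P_n=\frac1{2\pi}\int_0^{2\pi}zR(z)\,d\varphi.$$
Let $f,h$ be finite sums of eigenvectors of $A$. By (2), $\|R(z)f\|_z=O(x_n^{-1/2})$ and $\langle zR(z)f,h\rangle=O(1)$, uniformly in $\varphi$. For fixed $\varphi\in(0,2\pi)$ we have $|z-\mu|\ge c_\varphi\mu$ for all $\mu>0$, so $R(z)f\to0$ in $\mathcal Q$. Hence
$$\langle zR(z)f-f,h\rangle=(a+b)(R(z)f,h)\to0.$$
Dominated convergence gives $\sum P_n=I$. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

(a) Cauchy–Schwarz gives $\theta(x)\le\Phi(x)$, so $\Theta(b)\le\Phi_*$.

Let $q>\Phi_*$. Choose $L$ and $y_n\in(\mu_n,\mu_{n+1})$ with $\Phi(y_n)\le q$ for $n\ge L$. For $k>L$, the function $\sum_{j\ne k}\omega_j^2/|x-\mu_j|$ is convex on $[y_{k-1},y_k]$, so its value at $\mu_k$ is at most $q$. For $k\le L$,
$$\sum_{j>L}\frac{\omega_j^2}{\mu_j-\mu_k}\le\Phi(y_L)\le q.$$
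The Schur test with weights $\omega_j$, omitting the indices where $\omega_j=0$, gives $\|W^{[L]}\|\le q$.

(b) We use the following fact here and in Section 4. If $T$ has a Riesz basis of root vectors, then its Riesz projections for finite sets of eigenvalues are uniformly bounded, because they are coordinate projections of that basis.

Each term of $\Phi(x)$ tends to 0 as $x\to\infty$. We can therefore choose inductively disjoint finite sets $J_i\supset\{n_i,n_i+1\}$ such that
$$\Phi_i(x)=\sum_{j\in J_i}\frac{\omega_j^2}{|x-\mu_j|}$$
has minimum $m_i>1$ on $(\mu_{n_i},\mu_{n_i+1})$. Let $b$ be block diagonal, with
$$b_{kj}=t_i\operatorname{sgn}(n_i+\tfrac12-k)\,\omega_k\omega_j\quad(j,k\in J_i),\qquad0<t_i<1/m_i. \tag{12}$$
This form has relative bound 0, since $\sum\omega_j^2/\mu_j<\infty$.

If $x$ lies in this gap and $t_i\Phi_i(x)=1$, then $(\omega_j/|x-\mu_j|)_{j\in J_i}$ is an eigenvector of $T$ with eigenvalue $x$. The function $\Phi_i$ is strictly convex and tends to infinity at both ends of the gap. So there are two such points $x$, and they merge as $t_i\uparrow1/m_i$.

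Choose $t_i$ so that the angle between the two eigenvectors is less than $1/i$. The Riesz projection of one eigenvalue fixes one vector and annihilates the other, so its norm is at least $i$. ∎

## 4. General majorants

### Proof of Theorem 3

Assume (1), and let $b=o(w)$. For every $\varepsilon>0$, $b$ is the sum of a finite matrix and a form dominated entrywise by $\varepsilon w$. For a finite matrix, $\vartheta_n\to0$. By (4), $\Theta(b)=0$, and clearly $\rho(b)=0$. Theorem 1 shows that $b$ is regular.

For the converse, we construct an irregular $b=o(w)$ whenever either condition in (1) fails. Form-boundedness gives $\sum_jw_{kj}^2/\mu_j<\infty$ for each $k$.

**Case 1: $W(w)$ is unbounded.** Every row of $W(w)$ is in $\ell^2$. Hence there are disjoint finite sets $J_i$ on which the principal submatrix of $W(w)$ has norm at least $i^2$. On $J_i$, put $b_{kj}=t\,w_{kj}/i$ for $k>j$ and $b_{kj}=0$ otherwise.

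The resulting block of $T$ is triangular, with eigenvalues $\mu_j$. For $S\subset J_i$, its Riesz projection $P_S(t)$ for $\{\mu_j:j\in S\}$ is therefore entire in $t$. Let $X$ have entries $w_{kj}/(i(\mu_j-\mu_k))$ for $k>j$ in $J_i$, and zeros elsewhere. Then $\|X\|\ge i/2$.

Write $E_S=\sum_{j\in S}E_j$. A residue computation gives
$$(I-E_S)P_S'(0)E_S=(I-E_S)XE_S.$$
The average of the right side over all $S\subset J_i$ is $X/4$. So $\|P_S'(0)\|\ge i/8$ for some $S$. By Cauchy's estimate, $\|P_S(t_i)\|\ge i/8$ for some $|t_i|=1$. The direct sum of these blocks is $o(w)$ and has no Riesz basis of root vectors.

**Case 2: $\sup_n\vartheta_n(w)=\infty$.** Put $y_n=\mu_n+g_n/2$, so that $d_{jn}/2\le|y_n-\mu_j|\le3d_{jn}/2$. In particular, $|y_n-\mu_j|\ge g_j/2$ for all $j$. It therefore suffices to make infinitely many $y_n$ eigenvalues of $T$.

Suppose first that $\vartheta_n(w)$ remains unbounded after deleting any finite number of rows and columns. Then there are $n_i\to\infty$ and disjoint finite sets $J_i$ such that the largest eigenvalue $s_i$ of
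$$\big(w_{jk}|y_{n_i}-\mu_j|^{-1/2}|y_{n_i}-\mu_k|^{-1/2}\big)_{j,k\in J_i}$$
tends to infinity. Let $v_i$ be a corresponding eigenvector. Take $b$ block diagonal, with $b_{kj}=\operatorname{sgn}(y_{n_i}-\mu_k)w_{kj}/s_i$ on $J_i$. Then $b=o(w)$, and $|y_{n_i}-A|^{-1/2}v_i$ is an eigenvector of $T$ with eigenvalue $y_{n_i}$.

Otherwise, the unboundedness comes from a single row $k$. That is, the sequences
$$\ell_n=\Big(\frac{w_{kj}^2}{(y_n-\mu_k)(y_n-\mu_j)}\Big)_{j\ne k}\in\ell^1$$
have unbounded norms. They tend to 0 coordinatewise. Choose $n_i$ with $\|\ell_{n_i}\|_1\to\infty$ and disjoint finite sets $J_i$ carrying at least $3/4$ of the mass of $|\ell_{n_i}|$.

The map $\mathcal L:c_0\to c_0$ given by $(\mathcal L\alpha)_i=\ell_{n_i}\cdot\alpha/\|\ell_{n_i}\|_1$ is onto. Indeed, given $\xi\in c_0$, put $\alpha_j=\xi_i\operatorname{sgn}\ell_{n_i}(j)$ on $J_i$ and $\alpha_j=0$ elsewhere. Then $\|\alpha\|\le\|\xi\|$ and $\|\mathcal L\alpha-\xi\|\le\|\xi\|/2$, and we iterate.

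So there is $\alpha\in c_0$ with $\ell_{n_i}\cdot\alpha=1$ for all $i$. Put $b_{kj}=b_{jk}=\sqrt{\alpha_j}\,w_{kj}$ for $j\ne k$, and let all other entries vanish. Then $b=o(w)$, and
$$\psi_k+\sum_{j\ne k}\frac{b_{jk}}{y_{n_i}-\mu_j}\psi_j\in\mathcal Q$$
is an eigenvector of $T$ with eigenvalue $y_{n_i}$. ∎

### Proof of Corollary 4

(a) The gap condition gives $d_{jn}\ge c(1+|j-n|)\max(j,n)^{\gamma-1}$. We claim that
$$\sup_{k,n}\sum_j\delta(|j-k|)\frac{j^{\gamma-1}}{d_{jn}}<\infty. \tag{13}$$
The terms with $j<n/2$ contribute at most $Cn^{-\gamma}\sum_{j<n}j^{\gamma-1}\le C$. By monotonicity of $\delta$, each remaining term is at most a constant times
$$\frac{\delta(|j-k|)}{1+|j-n|}\le\frac{\delta(|j-k|)}{1+|j-k|}+\frac{\delta(|j-n|)}{1+|j-n|}.$$
This proves (13).

The Schur test with weights $(j^{\gamma-1}/d_{jn})^{1/2}$ now gives the first condition in (1), and hence form-boundedness. The Schur test with weights $j^{(\gamma-1)/2}$, using (13) with $n=k$, gives the second.

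(b) On the block $K\le j,k\le2K$, we have
$$\|W(w)\|\ge c\sum_{1\le m\le K/2}\frac{\delta(m)}m\to\infty,\qquad \big\|(w_{jk}/\sqrt{\mu_j\mu_k})\big\|\le2\delta(0).$$
Restrict $w$ to a sequence of disjoint such blocks and apply Case 1. ∎

## 5. Both constants in Theorem 1 are optimal

Let $A\psi_n=n\psi_n$.

**An example with $\Theta\le1$ and $\rho\le1/4$.** Use (12) with $J_i=\{2i-1,2i\}$, $\omega_j=1/2$ and $t_i\uparrow1$. Then $b$ is a bounded operator of norm at most $1/2$, so $\theta(n+\frac12)\le1$. Also $\|W\|\le1/4$. Here $m_i=1$, so the angle between the two eigenvectors in the $i$-th block tends to 0. There is no Riesz basis of root vectors.

**An example with $\Theta=0$ and $\rho\le1$.** Write $l(m)=\log(2+|m|)$ and $\langle m\rangle=1+|m|$. Splitting the sum at $|j|=|k|/2$ and $|j|=2|k|$ gives
$$\sum_{j\in\mathbb Z}\frac1{l(j-k)\langle j\rangle\,l(j)^{1/2}}\le\frac C{l(k)^{1/2}}.$$
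By the Schur test with weights $(\langle j-n\rangle\, l(j-n))^{-1/2}$,
$$|b_{kj}|\le\varepsilon/l(k-j)\ \text{ for all } j,k\quad\Longrightarrow\quad\sup_n\vartheta_n(b)\le C\varepsilon. \tag{14}$$

For each $L\ge2$, choose finitely supported probability distributions $p_1,\dots,p_{L-1}$ on the positive integers $m\equiv1\pmod L$ such that
$$p_i(m)\le\frac1{Lm\,l(m)},\qquad\min\operatorname{supp}p_i\ge L\sum_{r<i}\max\operatorname{supp}p_r.$$
This is possible because $\sum1/(m\,l(m))$ diverges along every arithmetic progression. Choose $K=K_L$ with $KL\ge\sum_i\max\operatorname{supp}p_i$, and disjoint intervals $J_L$ of $2KL$ integers. Define
$$b_{j+m,j}=-m\,p_i(m)\qquad\text{if }j,\ j+m\in J_L,\quad j\equiv i-1\ (\mathrm{mod}\ L),\quad1\le i<L,$$
and let all other entries vanish.

The row and column sums of $W$ are at most 1, so $\rho(b)\le1$. Applying (14) to the blocks with large $L$ gives $\Theta(b)=0$. The blocks are triangular, so $T$ has the simple eigenvalues $1,2,\dots$.

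Let $n$ be one of the $K$ multiples of $L$ in the left half of $J_L$. Its eigenvector is
$$\phi_n=\psi_n+\sum_{i=1}^{L-1}\ \sum_{m_1,\dots,m_i}\Big(\prod_{r=1}^i\frac{m_r\,p_r(m_r)}{m_1+\dots+m_r}\Big)\psi_{n+m_1+\dots+m_i}.$$
Each ratio $m_r/(m_1+\dots+m_r)$ is at least $L/(L+1)$. So the coordinates of $\phi_n$ are nonnegative and sum to at least $L/e$. Summing over these $K$ indices and using Cauchy–Schwarz on $J_L$,
$$\Big\|\sum_n\phi_n\Big\|^2\ge\frac{(KL/e)^2}{2KL}=\frac{KL}{2e^2}.$$
By Lemma 9, $\|\phi_n\|\le C$. If the eigenvectors formed a Riesz basis, the left side would be at most $CK$. This fails as $L\to\infty$.

## 6. Proof of Theorem 5

Put $s=1-1/\beta\in[\frac12,1)$ and $\gamma=2\beta/(\beta+2)\ge1$. The potential $Q$ is nonnegative, even and convex. Let $\psi_k$ be real normalized eigenfunctions of $A$, and let $q_k$ be the value of $Q'$ at the positive point where $Q=\mu_k$. We use the following estimates from [1, §§6.1–6.2]:
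$$\mu_k\asymp k^\gamma,\qquad\mu_{k+1}-\mu_k\asymp g_k\asymp k^{\gamma-1}\asymp\mu_k^{s-1/2},\qquad q_k\asymp\mu_k^s,$$
$$|\psi_k(x)|^2\le\frac{Cg_k}{p_0(x)},\qquad\text{where } p_0(x)^2=(\mu_k-Q(x))_++q_k^{2/3}. \tag{15}$$
Estimate (15) combines the pointwise turning-point bounds and the normalization given there. The first line implies
$$g_k/d_{kn}\le C/(1+|k-n|). \tag{16}$$
The form $b$ is bounded on $\mathcal Q\subset H^1$, because $H^1(\mathbb R)$ is an algebra. Also $b_{jk}=b_{kj}$.

**Step 1: a weighted Sobolev bound.** Suppose that $p\ge c>0$ and that $1/p$ is $\frac12$-Lipschitz. Then
$$\|u\|_{H^s}\le C\big(\|p^su\|+\|p^{s-1}u'\|\big). \tag{17}$$
To prove this, split the integral $\iint|u(x)-u(y)|^2|x-y|^{-1-2s}\,dx\,dy$ into two parts.

If $|x-y|\ge1/p(x)$, then also $|x-y|\ge2/(3p(y))$. This part is therefore at most $C\|p^su\|^2$.

If $|x-y|<1/p(x)$, then $|x-y|\le2/p(t)$ for every $t$ between $x$ and $y$. Use $|u(x)-u(y)|^2\le|x-y|\int_{[x,y]}|u'(t)|^2dt$ and integrate in $x,y$ first. This part is at most $C\|p^{s-1}u'\|^2$.

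**Step 2: products of eigenfunctions.** Fix $k$ and $\Lambda\ge g_k$. Let $h$ be a unit vector in $\operatorname{span}\{\psi_j:d_{jk}\le\Lambda\}$. Put $p^2=p_0^2+\Lambda$. Then $|p'|\le q_k/(2p)\le p^2/2$, so (17) applies. Since $c\le p_0^2\le C\mu_k$, $s\ge\frac12$ and $g_k\ge c$, estimate (15) gives
$$m^2:=\sup_xp^{2s}|\psi_k|^2\le Cg_k\big(\mu_k^{s-1/2}+\Lambda^s\big)\le Cg_k^{2-s}\Lambda^s.$$

We have $-h''=(A-\mu_k)h+(\mu_k-Q)h$ and $\mu_k-Q\le p^2$. Integrating by parts against $\bar h/p^2$ gives $\|h'/p\|^2\le2+\|h'/p\|$, so $\|h'/p\|\le2$. Hence
$$\|p^s\psi_kh\|\le m,\qquad\|p^{s-1}\psi_kh'\|\le2m.$$
For $Z=\|p^{s-1}\psi_k'h\|$, another integration by parts gives
$$Z^2=\int(\mu_k-Q)\psi_k^2|h|^2p^{2s-2}-\int\psi_k\psi_k'\,\big(|h|^2p^{2s-2}\big)'\le m^2+5mZ.$$
So $Z\le6m$. By (17), $\|\psi_kh\|_{H^s}\le Cm$. Taking the supremum over $h$, we obtain
$$\sum_{j:\,d_{jk}\le\Lambda}|b_{jk}|^2\le C\|V\|_{H^{-s}}^2\,g_k^{2-s}\Lambda^s.$$
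Fix $\sigma\in(s,1)$. Summing over $\Lambda=2^ig_k$, $i\ge0$, gives
$$\sum_j|b_{jk}|^2d_{jk}^{-\sigma}\le C\|V\|_{H^{-s}}^2\,g_k^{2-\sigma}. \tag{18}$$

**Step 3: the hypotheses of Theorem 1.** If $d_{jn}\ge d_{kn}$, then $d_{jn}\ge(d_{jk}/2)^\sigma d_{kn}^{1-\sigma}$. Bound $\vartheta_n(b)$ by the Hilbert–Schmidt norm, and use symmetry, (18) and (16):
$$\vartheta_n(b)^2\le2\sum_{j,k:\ d_{jn}\ge d_{kn}}\frac{|b_{jk}|^2}{d_{jn}d_{kn}}\le C\|V\|_{H^{-s}}^2\sum_k\Big(\frac{g_k}{d_{kn}}\Big)^{2-\sigma}\le C\|V\|_{H^{-s}}^2.$$
For nonnegative $\xi,\zeta\in\ell^2$, Cauchy–Schwarz gives
$$\sum_{j,k}\frac{|b_{jk}|}{d_{jk}}\xi_k\zeta_j\le\Big(\sum_{j,k}\frac{|b_{jk}|^2\xi_k^2}{d_{jk}^\sigma g_k^{2-\sigma}}\Big)^{1/2}\Big(\sum_{j,k}\Big(\frac{g_k}{d_{jk}}\Big)^{2-\sigma}\zeta_j^2\Big)^{1/2}.$$
So $\|W\|\le C\|V\|_{H^{-s}}$, again by (18) and (16).

Thus $\limsup_n\vartheta_n(b)$ and $\rho(b)$ are continuous seminorms of $V\in H^{-s}$. If $V\in C_c^\infty$, then (15) gives $|b_{jk}|\le\omega_j\omega_k$ with $\omega_k^2=C_Vg_k\mu_k^{-1/2}$. By (16), these weights satisfy (MS), so both seminorms vanish by Theorem 2(a) and (4). By density they vanish for every $V\in H^{-s}$. Hence $\Theta(b)=\rho(b)=0$, and Theorem 1 shows that $b$ is regular. ∎

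## References

1. B. Mityagin, P. Siegl, *Local form-subordination condition and Riesz basisness of root systems*, J. Anal. Math. 139 (2019), 83–119; arXiv:1608.00224.
2. B. Mityagin, P. Siegl, *Local form subordination without a power decay and a criterion of Riesz basesness*, Bol. Soc. Mat. Mex. 31 (2025).
3. B. Mityagin, P. Siegl, *Riesz property in the case of multiple eigenvalues*, arXiv:2605.04659 (2026).
4. B. Mityagin, P. Siegl, *Eigensystems of Dirac operators with singular potentials*, arXiv:2608.00865 (2026).
5. J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, Cent. Eur. J. Math. 10 (2012), 569–589.
6. A. A. Shkalikov, *Perturbations of self-adjoint and normal operators with discrete spectrum*, Russian Math. Surveys 71 (2016), 907–964.
7. A. K. Motovilov, A. A. Shkalikov, *Unconditional bases of subspaces related to non-self-adjoint perturbations of self-adjoint operators*, Eurasian Math. J. 8 (2017), 119–127.
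8. A. G. Baskakov, I. A. Krishtal, N. B. Uskova, *Similarity techniques in the spectral analysis of perturbed operator matrices*, arXiv:1812.10331.
9. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
10. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
11. H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.
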